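\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\sO}{\mathfrak{so}}
\newcommand{\sP}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Nefness of conformal blocks bundles over $\Mb_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

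\begin{abstract}
Vector bundles of conformal blocks are globally generated in genus zero, but can have negative degree in positive genus. We show that in every genus they become nef after twisting by a power of the Hodge line bundle that depends only on the Lie algebra and the level. For $\sL_r$ at level $\ell$ the power is $r\ell$. In this and most other cases the power is optimal, and we find all twists which are nef on $\Mb_g$.
\end{abstract}

\maketitle

\section{Introduction}

A simple complex Lie algebra $\fg$, a positive integer $\ell$, and an $n$-tuple $\vec\mu$ of dominant weights of level $\ell$ determine a vector bundle of conformal blocks $\V=\V(\fg,\vec\mu,\ell)$ on the stack $\Mb_{g,n}$ of stable pointed curves \cite{TUY}. We use the convention in which the fibers of $\V$ are spaces of coinvariants. Fakhruddin proved that for $g=0$ these bundles are globally generated \cite{Fakh}, and their applications to the geometry of $\Mb_{0,n}$ rest on this fact.

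He also found that positivity fails for $g>0$. For instance, $\V(\sL_2,0,\ell)$ has degree $-\ell(\ell+1)/12$ on $\Mb_{1,1}$ \cite[Corollary 6.2]{Fakh}. This leaves the problem of finding what replaces his theorem in positive genus.

The natural correction is a twist by the class $\lambda=c_1(\E)$ of the Hodge bundle, since $\lambda$ vanishes in genus zero. But $\lambda$ is far from ample. It is trivial on the fibers of $\Mb_{g,n}\to\Mb_g$, and on many subvarieties of the boundary. So it is not clear that any multiple of $\lambda$ makes $\V$ nef, even for fixed $g$, $n$ and $\vec\mu$. We show that one multiple works for all of them. It is given in terms of the numbers $t(\fg)$ below.
\[
\begin{array}{c|cccccccccc}
\fg&\sL_r&\sP_{2r}&\sO_7&\underset{r\ge4}{\sO_{2r}}&\underset{r\ge 4}{\sO_{2r+1}}&G_2&F_4&E_6&E_7&E_8\\ \hline
t(\fg)&r&2r&4&r&r&3&4&5&5&5\\
i(\fg)&1&1&1&1&2&2&3&1&2&-
\end{array}
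\]

\begin{theorem}\label{Main}
For all $\fg$, $\ell$, $\vec\mu$, and all $g,n$ with $2g-2+n>0$, the vector bundle
\[
\V(\fg,\vec\mu,\ell)\otimes(\det\E)^{\otimes \ell\, t(\fg)}
\]
is nef on $\Mb_{g,n}$.
\end{theorem}

To prove Theorem \ref{Main}, we filter $\V$ so that the graded pieces are quotients of symmetric powers of $\fg\otimes\E^*$. Integrability bounds the exponents that occur in any direction on the canonical curve, and we compare these directions with the Harder--Narasimhan filtration of $\E^*$. The number $t(\fg)$ enters because a general element of $\fg$ is a sum of $t(\fg)$ long root elements.

Our second theorem says that the exponent cannot be lowered. Write $\V\langle D\rangle$ for the twist of $\V$ by a $\mathbb{Q}$-divisor class $D$, and $r_g(\vec\mu)$ for the rank of $\V$ in genus $g$.

\begin{theorem}\label{Sharp}
Suppose that $\fg\ne E_8$ and that $i(\fg)$ divides $\ell$.
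\begin{enumerate}
\item[(a)] If $g\ge1$ and $r_{g-1}(\vec\mu)\neq0$, then $\V\langle a\lambda\rangle$ is nef on $\Mb_{g,n}$ if and only if $a\ge \ell\,t(\fg)$.
\item[(b)] If $g\ge2$ and $n=0$, then $\V\langle D\rangle$ is nef on $\Mb_g$ if and only if $D-\ell\,t(\fg)\lambda$ is nef.
\end{enumerate}
\end{theorem}

Part (b) says that the nef cone of the bundle $\mathbb{P}(\V)$ of rank one quotients is spanned by the class $c_1(\cO(1))+\ell\,t(\fg)\lambda$ together with the nef cone of $\Mb_g$.

In Section \ref{Examples} we show that nef cannot be replaced by globally generated, whatever power of $\det\E$ is used. We also show that for $\sO_{2r+1}$, $G_2$ and $F_4$ the exponent is attained at every level by suitable weights. The only cases in which we do not determine the best exponent valid for all $g$, $n$ and $\vec\mu$ are $E_8$, and $E_7$ at odd level.

\subsection{History}
Fakhruddin's theorem was extended to vertex operator algebras generated in degree one by Damiolini and Gibney \cite{DG}, again in genus zero. In positive genus, first Chern classes were computed in \cite{Fakh,MOP}. For the \emph{divisor} $c_1(\V)$, it follows from factorization and a theorem of Gibney, Keel and Morrison (Theorem \ref{Flag}) that adding a large multiple of $\lambda$ gives a nef class. That theorem is about divisors and does not apply to bundles of higher rank. As far as we know, it had not been shown that any twist of $\V$ itself by $\lambda$ is nef.

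Several of the tools we use have earlier sources. The filtration is the Poincar\'e--Birkhoff--Witt filtration, which goes back to the proof in \cite{TUY} that conformal blocks are finite dimensional. The relations we impose on it are those of Zhu's $C_2$-algebra \cite{Zhu}, which for $\sL_r$ was determined in \cite{FFL}. Sums of long root elements were studied by Baur and Draisma \cite{BD}. The use of the Harder--Narasimhan filtration of $\E$ to prove inequalities for families of curves is due to Xiao \cite{Xiao}.

\section{Notation and background}

We work over $\mathbb{C}$. Let $G$ be the simply connected group with Lie algebra $\fg$. We write $\fh$ for a Cartan subalgebra, $W$ for the Weyl group, $Q^\vee$ for the coroot lattice, and $e_\theta$ for a highest root vector. The invariant form is scaled so that $(\theta,\theta)=2$.

\subsection{Bundles of coinvariants}\label{Setup}
We recall the coordinate free construction in \cite[Section 2]{Fakh}. Let $\pi:\mathcal{C}\to S$ be a family of connected nodal curves over an affine base, with disjoint sections $p_1,\dots,p_n$ in the smooth locus. Assume first that the complement of the sections is affine, with coordinate ring $A$. Let $\widehat{\cO}$ be the ring of functions on the formal neighborhood of $\bigcup p_j$, and $K$ the ring of functions on the punctured formal neighborhood. Then
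\begin{equation}\label{Cech}
K/(A+\widehat{\cO})=R^1\pi_*\cO_{\mathcal{C}}=\E^*,\qquad\text{where }\E=\pi_*\omega_{\mathcal{C}/S}.
\end{equation}

The central extension $(\fg\otimes K)\oplus\cO_S\,c$ acts on the tensor product $\mathcal{H}$ of the integrable modules of highest weights $\mu_1,\dots,\mu_n$, with $c$ acting by $\ell$. Put $V=V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$, the product of the corresponding irreducible $\fg$-modules. The module $\mathcal{H}$ is generated by $V\otimes\cO_S$, and $\fg\otimes\widehat{\cO}$ preserves $V\otimes\cO_S$. One sets
\[
\V=\mathcal{H}/(\fg\otimes A)\mathcal{H}.
\]
In the module of weight zero, the generator $v_0$ is fixed by $G$, and for a local coordinate $z$ it satisfies
\begin{equation}\label{Integrable}
(e_\theta\otimes z^{-1})^{\ell+1}v_0=0.
\end{equation}

We use two standard properties \cite{TUY}, \cite[Section 2]{Fakh}.
\begin{enumerate}
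\item \emph{Propagation.} If a section with weight zero is added, then $u\mapsto u\otimes v_0$ induces an isomorphism of coinvariants. For an arbitrary stable family, one adds such sections \'etale locally until the complement is affine, and defines $\V$ by descent along these isomorphisms.
\item \emph{Factorization.} The pullback of $\V$ along a gluing map is the direct sum of the bundles of the normalized family, taken over all ways of placing dual weights of level $\ell$ at the two branches of each glued node.
\end{enumerate}
By propagation, $r_g(\vec\mu)$ is defined for all $g,n\ge0$. If all weights are zero then $r_g(\vec\mu)>0$, and in genus zero $\V$ is then the trivial line bundle.

\subsection{Nef bundles}
\begin{definition}
Let $\mathcal{V}$ be a vector bundle and $D$ a $\mathbb{Q}$-divisor class on $\Mb_{g,n}$. We say that $\mathcal{V}\langle D\rangle$ is \textbf{nef} if for every morphism $B\to\Mb_{g,n}$ from a smooth connected projective curve, and every line bundle quotient $Q$ of $\mathcal{V}|_B$, one has $\deg Q+\deg D|_B\ge0$.
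\end{definition}

The Hodge bundle $\E$ is nef. For a family with smooth general fiber this is Fujita's theorem \cite{Fujita}. For any other family, after a finite base change, $\E$ is an extension of a trivial bundle by the Hodge bundles of the components of the normalization, and so is nef as well.

\subsection{Sums of long root elements}
A \textbf{long root element} of $\fg$ is a $G$-conjugate of $e_\theta$, or zero. In $\sL_r$ these are the matrices of trace zero and rank at most one. For classical $\fg$, the following lemma is part of the study in \cite{BD}.

\begin{lemma}\label{Sums}
The sums of $t(\fg)$ long root elements are Zariski dense in $\fg$.
\end{lemma}

\begin{proof}
The closure $Z$ of the set of such sums is $G$-stable. So $Z=\fg$ as soon as $Z\supset\fh$.

A general element of $\sL_r$ is conjugate to its companion matrix, which has zero diagonal. This matrix is the sum of its $r$ rows, each of which is a long root element. For $\sP_{2r}$, the space $\fh$ lies in a product of $r$ long root copies of $\sL_2$, so $2r$ summands suffice.

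By \cite[Theorem 8.2]{CSUW}, the Lie algebra $\sO_{2r}$ with $r\ge4$ is generated by $r$ long root elements, and each of $E_6$, $E_7$, $E_8$ is generated by five. Let $e_1,\dots,e_t$ be such generators. The differential of the addition map $(G\cdot e_\theta)^t\to\fg$ at $(e_1,\dots,e_t)$ has image $\sum_j[\fg,e_j]$. The orthogonal complement of this image is the common centralizer of the $e_j$, which is zero. Hence the addition map is dominant.

For $\sO_7$, $\sO_{2r+1}$ with $r\geq4$, $G_2$ and $F_4$, the long root spaces and $\fh$ span a subalgebra isomorphic to $\sL_4$, $\sO_{2r}$, $\sL_3$ and $\sO_8$ respectively. By the previous cases, $Z$ contains this subalgebra.
\end{proof}

\section{Degree bounds for quotients of conformal blocks bundles}

Here we prove Theorem \ref{Main}. From now on, put $d=\ell\,t(\fg)$.

\subsection{Outline of the argument}
There are three steps.
\begin{enumerate}
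\item In Section \ref{PBW} we construct a filtration of $\V$ over $\Mb_{g,n}$, with graded pieces that are quotients of $\Sym^m(\fg\otimes\E^*)\otimes V$.
\item In Section \ref{Relations} we find, for each curve $C$, a basis of $H^1(C,\cO_C)$ in which only monomials of degree at most $d$ in every basis vector survive.
\item In Section \ref{Slopes} we show that having such a basis at a single point of a one-parameter family bounds the degree of a quotient.
\end{enumerate}

\subsection{A filtration in families}\label{PBW}

\begin{proposition}\label{Filtration}
There is an increasing exhaustive filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ of $\V$ by coherent subsheaves, with surjections
\[
\sigma_m:\Sym^m(\fg\otimes\E^*)\otimes V\longrightarrow F_m/F_{m-1}.
\]
These are defined for every family of stable pointed curves. Under a base change, the new $F_m$ is the image of the pullback of the old one, and the maps $\sigma_m$ are compatible.
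\end{proposition}

\begin{proof}
In the setting of Section \ref{Setup}, let $F_m$ be spanned by the classes of the elements $y_1\cdots y_k\,v$ with $k\le m$, $y_j\in\fg\otimes K$ and $v\in V$. Since $V$ generates $\mathcal{H}$, the filtration is exhaustive.

Consider the class of $y_1\cdots y_m\,v$ in $F_m/F_{m-1}$. It is symmetric in the $y_j$, because their commutators lie in $(\fg\otimes K)\oplus\cO_S\,c$. It vanishes if some $y_j$ lies in $\fg\otimes\widehat{\cO}$, as one sees by moving that factor to the right. It also vanishes if some $y_j$ lies in $\fg\otimes A$, as one sees by moving that factor to the left. By \eqref{Cech} we obtain the surjection $\sigma_m$. The statement about base change is clear from the definitions.

Now add a section of weight zero, and let $F'_m$ and $\sigma'_m$ be the resulting data. The propagation isomorphism $\iota$ maps $F_m$ into $F'_m$. It carries $\sigma_m$ to $\sigma'_m$, since the two presentations \eqref{Cech} of $\E^*$ are identified by extending principal parts by zero. As $\sigma'_m$ is surjective, $F'_m=\iota(F_m)+F'_{m-1}$, and by induction $F'_m=\iota(F_m)$. So the filtration and the maps $\sigma_m$ descend along with $\V$.
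\end{proof}

\begin{remark}
In genus zero $\E=0$, so $\V=F_0$ is a quotient of a trivial bundle. This is Fakhruddin's argument for global generation.
\end{remark}

\subsection{Relations along the canonical curve}\label{Relations}
Given linearly independent vectors $\xi=(\xi_1,\dots,\xi_g)$ in a vector space, and $a\in\mathbb{Z}_{\ge0}^g$, write
\[
S_a(\xi)=\Sym^{a_1}(\fg\otimes\xi_1)\cdots\Sym^{a_g}(\fg\otimes\xi_g)
\]
for the space of polynomials of multidegree $a$. Put $|a|=\sum a_j$.

\begin{proposition}\label{Box}
For every stable pointed curve $(C;p_1,\dots,p_n)$ of genus $g$, there is a basis $\xi$ of $H^1(C,\cO_C)$ such that $\sigma_{|a|}(S_a(\xi)\otimes V)=0$ whenever some $a_j>d$.
\end{proposition}

\begin{proof}
Let $R=\Sym(\fg\otimes H^1(C,\cO_C))$ and $\sigma=\bigoplus\sigma_m$. Let $J\subset R$ be the homogeneous ideal of those $y$ with $\sigma(yR\otimes V)=0$.

Let $q$ be a smooth unmarked point of $C$ with local coordinate $z$, and let $\xi_q\in H^1(C,\cO_C)$ be the class of the principal part $z^{-1}$ at $q$. By the proof of Proposition \ref{Filtration}, we may compute $\sigma$ after marking $q$ with weight zero. Conjugating \eqref{Integrable} by $G$ gives $(e\otimes z^{-1})^{\ell+1}v_0=0$ for every long root element $e$. The factors in the definition of $\sigma$ can be applied in any order, so
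\[
(e\otimes\xi_q)^{\ell+1}\in J.
\]

Suppose that $x$ is a sum of $t(\fg)$ long root elements. In the expansion of $(x\otimes\xi_q)^{d+1}$, every term contains one of the summands at least $\ell+1$ times. Hence $(x\otimes\xi_q)^{d+1}\in J$. This is a closed condition on $x$, so by Lemma \ref{Sums} it holds for all $x\in\fg$. Since such powers span the symmetric power,
\[
\Sym^{d+1}(\fg\otimes\xi_q)\subset J.
\]

Under Serre duality, $\xi_q$ is evaluation of sections of $\omega_C$ at $q$. A section vanishing at all smooth unmarked points is zero. So the $\xi_q$ span $H^1(C,\cO_C)$, and we choose a basis from among them.
\end{proof}

\subsection{Comparison with the Harder--Narasimhan filtration}\label{Slopes}

\begin{lemma}\label{HN}
Let $\mathcal{E}$ be a nef bundle of rank $g$ on a smooth connected projective curve $B$, and let $f:\Sym^m(\fg\otimes\mathcal{E}^*)\to Q$ be a map to a line bundle. Suppose that there are a point $b\in B$ with $f_b\neq0$ and a basis $\xi$ of $\mathcal{E}_b^*$, such that $f_b(S_a(\xi))=0$ whenever $|a|=m$ and some $a_j>d$. Then
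\[
\deg Q\ge-d\deg\mathcal{E}.
\]
\end{lemma}

\begin{proof}
Any two flags in a vector space have a common adapted basis. So there is a basis $\eta$ of $\mathcal{E}_b^*$ of the form
\[
\eta_j=\xi_j+\sum_{k<j}c_{jk}\,\xi_k
\]
which is adapted to the fiber at $b$ of the Harder--Narasimhan filtration of $\mathcal{E}^*$. Let $s_j$ be the slope of the graded piece to which $\eta_j$ belongs. Then $\sum s_j=-\deg\mathcal{E}$. Moreover $s_j\le0$ for all $j$, because $\mathcal{E}$ is nef.

Among the multidegrees with $f_b(S_a(\xi))\ne0$, let $a$ be the largest in the lexicographic order, where $a_1$ is compared first. By hypothesis $a_j\le d$ for all $j$. A monomial in $S_a(\eta)$ differs from the corresponding monomial in $S_a(\xi)$ by terms of larger multidegree in $\xi$, and $f_b$ vanishes on these. Therefore $f_b(S_a(\eta))\neq0$.

Put $s=\sum a_js_j$. Label each step of the Harder--Narasimhan filtration by the slope of its last graded piece. Let $\mathcal{N}\subset\Sym^m(\fg\otimes\mathcal{E}^*)$ be the subbundle spanned by products of $m$ local sections taken from steps whose labels add up to at least $s$. In characteristic zero, tensor products and symmetric powers of semistable bundles are semistable. So $\mathcal{N}$ is an iterated extension of semistable bundles of slope at least $s$.

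Since $\mathcal{N}_b\supset S_a(\eta)$, the map $f$ is nonzero on $\mathcal{N}$. It follows that
\[
\deg Q\ \ge\ s=\sum_j a_js_j\ \ge\ d\sum_j s_j=-d\deg\mathcal{E}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take a family of stable pointed curves over a smooth connected projective curve $B$, and a surjection $u:\V\to Q$ onto a line bundle on $B$. Let $m$ be the least integer with $u(F_m)\ne0$. By Proposition \ref{Filtration}, there is a vector $v\in V$ for which the map
\[
f:\Sym^m(\fg\otimes\E^*)\to Q,\qquad y\mapsto u(\sigma_m(y\otimes v)),
\]
is nonzero. Choose $b\in B$ with $f_b\neq0$. The map $f_b$ factors through the map $\sigma_m$ of the fiber over $b$. So the basis given by Proposition \ref{Box} satisfies the hypothesis of Lemma \ref{HN}, and $\deg Q+d\deg\E\ge0$.
\end{proof}

\begin{corollary}\label{Consequences}
\begin{enumerate}
\item Every Schur polynomial in the Chern classes of $\V\otimes(\det\E)^{\otimes d}$ is nonnegative on effective cycles in $\Mb_{g,n}$ of the appropriate dimension.
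\item The bundle $\V$ itself is nef on every complete subvariety on which $\lambda$ is numerically trivial. In particular, it is nef on the Fulton--MacPherson space of $n$ points on a fixed smooth curve of positive genus.
\end{enumerate}
\end{corollary}

\begin{proof}
Schur polynomials of nef bundles on projective manifolds are nonnegative \cite[Theorem 2.5]{DPS}. Applying this to a smooth projective cover of a given subvariety gives (1). Part (2) is immediate from Theorem \ref{Main}.
\end{proof}

\section{Cases when the twist is optimal}

In this section we prove Theorem \ref{Sharp}. The main point is to find a quotient of $\V(\fg,0,\ell)$ on $\Mb_{1,1}$ which is as negative as Theorem \ref{Main} allows.

\subsection{Leading forms in genus one}
Let $(C,p)$ be a smooth pointed curve of genus one, with weight zero at $p$, and let $z$ be a coordinate at $p$. The class of $z^{-1}$ spans $H^1(C,\cO_C)$. The \textbf{order} of a nonzero $\phi\in\V|_{(C,p)}^*$ is the least $k$ with $\phi(F_k)\neq0$. Its \textbf{leading form} is the polynomial
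\[
P_\phi(x)=\phi\bigl((x\otimes z^{-1})^kv_0\bigr),\qquad x\in\fg.
\]
By Proposition \ref{Filtration} we have $P_\phi\neq0$, and by Proposition \ref{Box} we have $k\le d$. As $\phi$ and $v_0$ are $\fg$-invariant, so is $P_\phi$. Hence $P_\phi$ is determined by its restriction to $\fh$.

We use two known identifications. First, $\V|_{(C,p)}^*$ is the space of sections of the level $\ell$ line bundle on the stack of $G$-bundles on $C$, the isomorphism being pullback to the affine Grassmannian \cite{BL,Faltings,KNR}. Second, restriction to degree zero bundles for the maximal torus identifies these sections with the $W$-invariant theta functions of level $\ell$ on the abelian variety $C\otimes Q^\vee$ \cite{Looijenga,Laszlo,FMW}. Write $\vartheta_\phi$ for the theta function corresponding to $\phi$.

\begin{lemma}\label{Order}
The order of $\phi$ equals the multiplicity of $\vartheta_\phi$ at the origin. The lowest term of $\vartheta_\phi$ is a nonzero multiple of $P_\phi|_{\fh}$.
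\end{lemma}

\begin{proof}
Consider the torus bundles with transition function $\exp(x\otimes z^{-1})$ at $p$, for $x$ in the formal neighborhood of $0$ in $\fh$. They parametrize the formal neighborhood of the origin in $C\otimes Q^\vee$, because $z^{-1}$ spans $H^1(C,\cO_C)$. On this family, the section corresponding to $\phi$ is a unit times
\[
\phi\bigl(\exp(x\otimes z^{-1})v_0\bigr)=\frac{1}{k!}P_\phi(x)+\text{terms of higher degree}.
\]
Finally $P_\phi|_\fh\neq0$, since $P_\phi$ is invariant and nonzero.
\end{proof}

\subsection{A quotient coming from Jacobi forms}
A \textbf{weak Jacobi form} of weight $w$ and index $\ell$ for $Q^\vee$ is a holomorphic function $\psi(\tau,x)$, with $\tau$ in the upper half plane and $x\in\fh$, which has the following properties. For fixed $\tau$ it is a theta function of level $\ell$ for the lattice $Q^\vee+\tau Q^\vee$. Its expansion in $e^{2\pi i\tau}$ has no negative powers. Finally, for every element of $\operatorname{SL}_2(\mathbb{Z})$,
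\[
\psi\Bigl(\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\frac{x}{\gamma\tau+\delta}\Bigr)
=(\gamma\tau+\delta)^w\exp\Bigl(\frac{\pi i\,\ell\,\gamma\,(x,x)}{\gamma\tau+\delta}\Bigr)\psi(\tau,x).
\]

For $\fg\neq E_8$, Wirthm\"uller \cite{Wir} proved that the $W$-invariant weak Jacobi forms are a polynomial algebra over the ring of modular forms, and found the weights and indices of the generators. We need only one entry of his list in each type.

\begin{theorem}[\cite{Wir}]\label{Jacobi}
For $\fg\ne E_8$, there is a nonzero $W$-invariant weak Jacobi form for $Q^\vee$ of index $i(\fg)$ and weight $-i(\fg)\,t(\fg)$.
\end{theorem}

\begin{proposition}\label{Quotient}
Suppose that $\fg\neq E_8$ and that $i(\fg)$ divides $\ell$. Then on $\Mb_{1,1}$ there is a surjection $\V(\fg,0,\ell)\to\E^{\otimes-d}$.
\end{proposition}

\begin{proof}
A power of the form in Theorem \ref{Jacobi} is a nonzero invariant form $\psi$ of index $\ell$ and weight $-d$. Let $\psi_k(\tau,x)$ be its lowest nonzero homogeneous term in $x$, of degree $k$. By the transformation law, the coefficients of $\psi_k$ are holomorphic modular forms of weight $k-d$. Hence $k\ge d$. On the other hand, for general $\tau$, Lemma \ref{Order} shows that $k$ is the order of a conformal block, so $k\le d$.

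Thus $k=d$, and the coefficients of $\psi_d$ are constant, being modular of weight zero. By Lemma \ref{Order} again, there is a single nonzero invariant polynomial $P$ of degree $d$ on $\fg$ which is the leading form of a block on \emph{every} smooth curve of genus one. It defines a surjection
\[
P:\Sym^d(\fg\otimes\E^*)=\Sym^d\fg\otimes\E^{\otimes-d}\longrightarrow\E^{\otimes-d}
\]
on $\Mb_{1,1}$.

By Proposition \ref{Box}, which applies also to the nodal curve, $F_d$ maps onto every fiber of $\V$. So $F_d=\V$, and $\sigma_d$ is a surjection onto $\V/F_{d-1}$. Let $\mathcal{K}$ be its kernel. At each point of $\mathcal{M}_{1,1}$, the fiber of $P$ factors through the fiber of $\sigma_d$, since $P$ is a leading form there. So the map $P|_{\mathcal{K}}:\mathcal{K}\to\E^{\otimes-d}$ vanishes at every point of a dense open set, and is therefore zero. Hence $P$ induces a surjection $\V/F_{d-1}\to\E^{\otimes-d}$.
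\end{proof}

\subsection{Restriction to boundary strata}
Each one-dimensional stratum of $\Mb_g$ is the image of a gluing map from $\Mb_{1,1}$ or $\Mb_{0,4}$, with all other components of the curve fixed. For $g\ge3$, the \emph{flag map} $\Mb_{0,g}\to\Mb_g$ attaches a fixed nodal curve of genus one at each marked point.

\begin{theorem}[{\cite[Theorem 0.3]{GKM}}]\label{Flag}
A divisor on $\Mb_g$ is nef if and only if it has nonnegative degree on all one-dimensional strata and its pullback by the flag map is nef. For $g=2$ the second condition is vacuous.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Sharp}]
In both parts, sufficiency follows from Theorem \ref{Main} and the nefness of $\lambda$.

We prove necessity in (a). If $(g,n)=(1,1)$, the hypothesis forces $\mu_1=0$, and Proposition \ref{Quotient} applies. Otherwise, attaching a fixed $(n+1)$-pointed curve of genus $g-1$ defines a map $\Mb_{1,1}\to\Mb_{g,n}$, under which $\lambda$ pulls back to $\lambda$. By factorization, the pullback of $\V$ has $r_{g-1}(\vec\mu)>0$ copies of $\V(\fg,0,\ell)$ as direct summands. So it has $\E^{\otimes-d}$ as a quotient. Since $\lambda$ has positive degree on $\Mb_{1,1}$, nefness of $\V\langle a\lambda\rangle$ implies $a\ge d$.

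For (b), suppose that $\V\langle D\rangle$ is nef. The argument just given shows that $D-d\lambda$ has nonnegative degree on the strata parametrized by $\Mb_{1,1}$. Now let $\kappa$ be either the flag map or a gluing map from $\Mb_{0,4}$ onto a stratum. Then $\kappa^*\lambda$ is numerically trivial. The summand of $\kappa^*\V$ with weight zero at all glued nodes is a trivial bundle of positive rank. Therefore $\kappa^*D$ is nef, and so is $\kappa^*(D-d\lambda)$. By Theorem \ref{Flag}, $D-d\lambda$ is nef.
\end{proof}

\section{Examples}\label{Examples}

\begin{example}
Put $\chi(x)=\vartheta_1(\tau,x)/\vartheta_1'(\tau,0)$, where $\vartheta_1$ is the odd Jacobi theta function. In the standard coordinates on $\fh$, the form in Theorem \ref{Jacobi} can be taken to be $\prod_{j=1}^r\chi(x_j)$ for $\sL_r$ and $\sO_{2r}$, and $\prod_{j=1}^r\chi(x_j)^2$ for $\sP_{2r}$. The polynomial $P$ in Proposition \ref{Quotient} is then the $\ell$-th power of the determinant for $\sL_r$ and $\sP_{2r}$, and the $\ell$-th power of the Pfaffian for $\sO_{2r}$.
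\end{example}

\begin{example}[Optimality at the remaining levels]
Let $\fg$ be $\sO_{2r+1}$ with $r\ge4$, $G_2$ or $F_4$, and let $\nu$ be the highest short root. On $\Mb_{1,1}$ the bundle $\V(\fg,\nu,1)$ has rank one. The only weight $\nu'$ that occurs at the node is the spin weight for $\sO_{2r+1}$, and is $\nu$ itself for $G_2$ and $F_4$.

On $\Mb_{1,1}$ one has $\psi_1=\lambda$ and $\delta_{\rm irr}=12\lambda$. So the first Chern class formula of \cite{Fakh,MOP} reads
\[
c_1(\V(\fg,\nu,1))=\Bigl(\frac c2+h_\nu-12h_{\nu'}\Bigr)\lambda,
\]
where $c$ is the central charge and $h$ denotes conformal weight. The triples $(c,h_\nu,h_{\nu'})$ are
\[
\Bigl(\frac{2r+1}2,\frac12,\frac{2r+1}{16}\Bigr),\qquad
\Bigl(\frac{14}5,\frac25,\frac25\Bigr),\qquad
\Bigl(\frac{26}5,\frac35,\frac35\Bigr).
\]
In each case $c_1=-t(\fg)\lambda$.

Multiplication in the algebra of conformal blocks \cite{Manon} gives, after dualizing, a map $\V(\fg,\ell\nu,\ell)\to\V(\fg,\nu,1)^{\otimes\ell}$. This map is nonzero, because over a smooth curve the multiplication is that of sections of line bundles on an integral stack \cite{LS}. Its image is a line bundle of degree at most $-d\deg\lambda$. So for every $\ell$, the twist $\V(\fg,\ell\nu,\ell)\langle a\lambda\rangle$ is nef only if $a\ge\ell\,t(\fg)$.
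\end{example}

\begin{example}[Failure of global generation]
Let $\V=\V(\sL_2,(\omega_1,\omega_1),1)$ on $\Mb_{1,2}$, a bundle of rank two. Fix a smooth pointed curve $(C,p_1)$ of genus one, and map $C\to\Mb_{1,2}$ by letting $p_2$ move. Then $\E$ is trivial on $C$, and $\psi_1$ and $\psi_2$ have degree one. The only weight that occurs at the node of the singular fiber is zero, and $h_{\omega_1}=\frac14$. By \cite{MOP},
\[
\deg\V|_C=2\Bigl(\frac14+\frac14\Bigr)=1.
\]
A line bundle of degree one on $C$ is not globally generated. Hence $\V\otimes(\det\E)^{\otimes a}$ is not globally generated for any $a$.
\end{example}

\end{document}
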